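\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\allowdisplaybreaks
\newcommand{\HH}{{\mathcal H}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Large deviations from one energy estimate]
{Stochastic 2D hydrodynamical type systems: \\
Large deviations from one energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H15, 60F10; Secondary 76D06, 76M35}
\keywords{Hydrodynamical models, stochastic PDEs, large deviations,
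Azencott's method}

\begin{abstract}
We give a short proof of the large deviation principle of Chueshov and
Millet for 2D hydrodynamical type systems with small multiplicative
noise. The theorem is deduced from Schilder's theorem and one application
of It\^o's formula to the logarithm of an energy. No variational
representation, change of measure or time discretization is involved.
The H\"older condition in time of the original statement is not needed,
and the noise may depend on the gradient of the solution.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The two dimensional Navier-Stokes equations, their couplings with
temperature and magnetic fields, and the shell models of turbulence have
the same energy structure. Under a small random force all of them take
the form
\begin{equation}\label{abstr}
du^\e+\big[Au^\e+B(u^\e,u^\e)+\tilde R(t,u^\e)\big]\,dt
=\sqrt\e\,\s(t,u^\e)\,dW
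\end{equation}
in a Gelfand triple $V\subset H\subset V'$, with $A$ positive,
$B$ bilinear and antisymmetric, and $\tilde R$ Lipschitz.
I.~Chueshov and A.~Millet \cite[Theorem 3.2]{CM} proved that $(u^\e)$
satisfies a large deviation principle (LDP) in
$C([0,T];H)\cap L^2(0,T;V)$ when $\s$ is Lipschitz for the norm of $H$
and H\"older continuous in time. The embedding $V\subset H$ need not be
compact. The purpose of this paper is to give a simpler proof of their
theorem.

\smallskip
The proof in \cite{CM}, like those in \cite{SS,DM}, uses the weak
convergence method of A.~Budhiraja and P.~Dupuis \cite{BD}. This method was
later streamlined in \cite{MSZ} and applied to much larger classes of
equations \cite{PSZZ,Th,TV2}. The closest result to the one below is
due to E.~Theewis and M.~Veraar \cite{TV}, who removed the time regularity
and treated gradient noise without compact embeddings. All these proofs
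rest on the variational representation of exponential Wiener functionals,
and require two further convergence theorems. One concerns the stochastic
equation with random controls, which is reached through the Girsanov
theorem. The other concerns the deterministic equation with weakly
converging controls.

We return instead to the method of R.~Azencott \cite{Az}; see also
\cite{Pr,BC}. Its central inequality says that, if $\sqrt\e W$ is close
to $\int_0^\cdot h(s)\,ds$, then $u^\e$ is close to the solution $u_h$
of the equation controlled by $h$, outside an event of very small
probability. For early direct treatments of stochastic PDEs we refer to
\cite{Chow,Pe,Ch,ChM}, and for Azencott's method in the moderate
deviations of the Navier-Stokes equations to \cite{Fa}. The inequality is
usually obtained by a Girsanov transformation, localization and time
discretization, and the continuity of $h\mapsto u_h$ is proved separately.

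\smallskip
Two observations remove all of these steps. First, the function
$t\mapsto\s(t,u_h(t))$ is deterministic, so it can be approximated in
$L^2$ by a smooth function $S$ of finite rank. The process
$z=\int_0^\cdot S\,(\sqrt\e\,dW-h\,ds)$ is then a continuous functional
of the noise, and the energy inequality for $u^\e-u_h-z$ has
\emph{deterministic} coefficients. Taking its logarithm gives Azencott's
inequality at once, with no a priori bound on $u^\e$
(Proposition~\ref{key}). Second, this inequality already implies the
required continuity of $h\mapsto u_h$: for two nearby controls, some
sample path of $u^\e$ is close to both controlled solutions
(Proposition~\ref{compact}). Thus one estimate yields both large
deviation bounds and the compactness of the level sets.

Several ingredients are borrowed. The covering argument which ends the
proof is Azencott's. Subtracting a stochastic integral is the usual
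device for additive noise \cite{BT}. Our logarithm is a variant of the
function $(\rho^2+|x|^2)^{1/\e}$ used in \cite[Lemma 5.6.18]{DZ}, and
local monotonicity is used as in \cite{MS,CM}. Apart from basic stochastic
calculus we quote two classical results, namely It\^o's formula for the
square of the norm and Schilder's theorem. Both are stated below.

\smallskip
Section~\ref{s2} contains the hypotheses and the three inequalities on the
drift that we use. The LDP is stated and proved in Section~\ref{s3}. Its
statement presupposes that the equations are well posed. So that nothing
has to be taken from \cite{CM}, we prove this known fact in the Appendix,
Section~\ref{App}.

\section{Description of the model}\label{s2}

The setting is that of \cite{CM}. We are given a separable Hilbert space
$H$, with norm $|\cdot|$ and inner product $(\cdot,\cdot)$, and a positive
self-adjoint operator $A$ in $H$. The space $V=Dom(A^{1/2})$ carries the
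norm $\|v\|=|A^{1/2}v|$, and $\langle\cdot,\cdot\rangle$ is the duality
in the Gelfand triple $V\subset H\subset V'$. The time $T>0$ and the
initial condition $\xi\in H$ are fixed.

\medskip\noindent\textbf{Condition (C1):} {\it
The map $B:V\times V\to V'$ is bilinear and continuous, and
\begin{equation}\label{as}
\langle B(u_1,u_2),u_3\rangle=-\langle B(u_1,u_3),u_2\rangle,
\qquad u_i\in V.
\end{equation}
There are a Banach space $\HH$ with $V\subset\HH\subset H$, a constant
$a_0$ and, for each $\eta>0$, a constant $C_\eta$ such that for
$v,u_i\in V$
\begin{equation}\label{boundB}
\|v\|_\HH^2\le a_0|v|\,\|v\|,\qquad
|\langle B(u_1,u_2),u_3\rangle|
\le\eta\|u_3\|^2+C_\eta\|u_1\|_\HH^2\|u_2\|_\HH^2 .
\end{equation}}

\subsection{Motivation}
For the 2D Navier-Stokes equations $A$ is the Stokes operator, $B$ is the
convection term, and $\HH$ consists of the divergence free fields in
$L^4$. Condition (C1) also holds for the 2D MHD, Boussinesq and magnetic
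B\'enard systems, for the 3D Leray $\alpha$-model, and for the GOY, Sabra
and dyadic models; see \cite[Section 2.1]{CM}.

\subsection{Stochastic model}
Let $W$ be an $H$-valued Wiener process with trace class covariance $Q$ on
a filtered probability space $(\Om,\mathcal F,\mathcal F_t,\PP)$
satisfying the usual conditions. Write $H_0=Q^{1/2}H$ and
$|\phi|_0=|Q^{-1/2}\phi|$. The space $L_Q$ of Hilbert-Schmidt operators
from $H_0$ to $H$ is a Hilbert space, and its norm $|\cdot|_{L_Q}$
dominates the operator norm.

\medskip\noindent\textbf{Condition (C2):} {\it
$\s\in C([0,T]\times V;L_Q)$, and for all $t\in[0,T]$ and $u,v\in V$
\begin{align*}
|\s(t,u)|_{L_Q}^2&\le K_0+K_1|u|^2+K_2\|u\|^2,\\
|\s(t,u)-\s(t,v)|_{L_Q}^2&\le L_1|u-v|^2+L_2\|u-v\|^2 .
\end{align*}}

\noindent\textbf{Condition (C3):} {\it
$\tilde R\in C([0,T]\times H;H)$, and for all $t\in[0,T]$ and $u,v\in H$
\[
|\tilde R(t,0)|\le R_0,\qquad
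|\tilde R(t,u)-\tilde R(t,v)|\le R_1|u-v| .
\]}

The last condition is (C3)(ii) in \cite{CM}. The non-negative constants
$K_i,L_i,R_i$ are arbitrary. We usually omit the argument $t$ of the
coefficients.

Replacing $(A,\tilde R)$ by $(A+Id,\tilde R-Id)$ preserves the equation,
the hypotheses and the topologies. Hence we may assume that
$|v|\le\|v\|$. Then for some $\kappa\ge1$
\begin{equation}\label{sig}
|\s(u)|_{L_Q}^2\le\kappa(1+\|u\|^2),\qquad
|\s(u)-\s(v)|_{L_Q}^2\le\kappa\|u-v\|^2 ,
\end{equation}
and we set $\e_0=1/(12\kappa)$. The drift
$F(t,u)=-Au-B(u,u)-\tilde R(t,u)$ satisfies, for $u,v\in V$,
\begin{align}
\|F(u)\|_{V'}&\le C(1+|u|)(1+\|u\|),\label{F0}\\
\|F(u)-F(v)\|_{V'}&\le C(1+\|u\|+\|v\|)\,\|u-v\|,\label{F1}\\
2\langle F(u)-F(v),u-v\rangle
&\le-\tfrac32\|u-v\|^2+C(1+\|v\|^2)\,|u-v|^2.\label{F2}
\end{align}
Indeed, scaling $u_3$ in \eqref{boundB} gives
$\|B(u,u)\|_{V'}\le C\|u\|_\HH^2\le C|u|\,\|u\|$, whence \eqref{F0}.
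For $w=u-v$ we have $B(u,u)-B(v,v)=B(u,w)+B(w,v)$. The continuity of $B$
now gives \eqref{F1}, while \eqref{as} gives
\[
|\langle B(u,u)-B(v,v),w\rangle|=|\langle B(w,w),v\rangle|
\le C|w|\,\|w\|\,\|v\|\le\tfrac14\|w\|^2+C\|v\|^2|w|^2 ,
\]
whence \eqref{F2}. Nothing else about $B$ and $\tilde R$ will be needed.

Let $X=C([0,T];H)\cap L^2(0,T;V)$, normed by
\[
\|u\|_X^2=\sup_{t\le T}|u(t)|^2+\int_0^T\|u(t)\|^2dt .
\]
For $\e\ge0$ and a deterministic $h\in L^2(0,T;H_0)$ consider the equation
\begin{equation}\label{uh}
du=\big[F(t,u)+\s(t,u)h(t)\big]dt+\sqrt\e\,\s(t,u)\,dW,\qquad u(0)=\xi .
\end{equation}
A \emph{solution} is a predictable process with paths in $X$ for which the
integrated form of \eqref{uh} holds in $V'$, a.s.\ for all $t$. Since
$Dom(A)$ is dense in $V$, this is the notion of weak solution used in
\cite{CM}.

\begin{theorem}\label{wp}
Under {\bf (C1)}--{\bf (C3)}, equation \eqref{uh} has a unique solution for
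every $\e\in[0,\e_0]$ and $h\in L^2(0,T;H_0)$. For $\e=0$ the solution is
deterministic.
\end{theorem}

The proof is in Section~\ref{App}. We denote by $u^\e$ the solution for
$h=0$, which solves \eqref{abstr}, and by $u_h$ the solution for $\e=0$.

We use It\^o's formula in the following form (\cite{Pa}; see also
\cite[Section 3]{GK}). Let $U_0\in H$, and let $f_1,f_2,\Sigma$ be
predictable processes with paths in $L^2(0,T;V')$, $L^1(0,T;H)$ and
$L^2(0,T;L_Q)$ respectively. Set $f=f_1+f_2$, and suppose that
$U=U_0+\int_0^\cdot f\,ds+\int_0^\cdot\Sigma\,dW$ has paths in
$L^2(0,T;V)$. Then $U$ has paths in $X$ and
\begin{equation}\label{ito}
d|U|^2=\big[2\langle f,U\rangle+|\Sigma|_{L_Q}^2\big]dt+2(U,\Sigma\,dW).
\end{equation}

\section{Large deviations}\label{s3}

\begin{defn}
Random variables $(Z^\e)$ in a Polish space satisfy the LDP with the good
rate function $I$ if the sets $\{I\le a\}$, $0\le a<\infty$, are compact
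and, with $I(\Gamma)=\inf_\Gamma I$ and $\inf\emptyset=+\infty$,
\begin{align*}
\liminf_{\e\to0}\e\log\PP(Z^\e\in\Gamma)&\ge-I(\Gamma)
\quad\text{for all open sets }\Gamma,\\
\limsup_{\e\to0}\e\log\PP(Z^\e\in\Gamma)&\le-I(\Gamma)
\quad\text{for all closed sets }\Gamma.
\end{align*}
\end{defn}

\begin{theorem}\label{main}
Under {\bf (C1)}--{\bf (C3)}, the family $(u^\e)_{0<\e\le\e_0}$ satisfies
the LDP in $X$ with the good rate function
\[
I_\xi(u)=\inf\Big\{\frac12\int_0^T|h(t)|_0^2\,dt\ :\
h\in L^2(0,T;H_0),\ u_h=u\Big\}.
\]
\end{theorem}

Theorem 3.2 of \cite{CM} is the case where, in addition, $K_2=L_2=0$ and
$\s$ is H\"older continuous in time.

Let $E=C([0,T];H)$ with the uniform norm, and let $\CC_0\subset E$ be the
set of paths $g=\int_0^\cdot h(s)\,ds$ with $h\in L^2(0,T;H_0)$. For such
a path set
\[
\GG^0(g)=u_h,\qquad J(g)=\frac12\int_0^T|h(t)|_0^2\,dt ,
\]
and let $J=+\infty$ outside $\CC_0$. Schilder's theorem states that
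\emph{$(\sqrt\e W)$ satisfies the LDP in $E$ with the good rate function
$J$}; it is a case of the LDP for Gaussian measures
(\cite[Section 3.4]{DS}, \cite[Section 12.1]{DPZ}). In particular, the
sets $\KK_a=\{J\le a\}$ are compact in $E$.

The next proposition is the only estimate in the proof.

\begin{prop}\label{key}
For every $g\in\CC_0$ and $\de,a>0$ there is an open ball
$O=O(g,\de,a)$ of $E$, centered at $g$, such that
\begin{equation}\label{az}
\PP\big(\sqrt\e W\in O,\ \|u^\e-\GG^0(g)\|_X\ge\de\big)\le e^{-a/\e},
\qquad 0<\e\le\e_0 .
\end{equation}
\end{prop}

\begin{proof}
Write $g=\int_0^\cdot h(s)\,ds$ and $v=u_h$. Let $\rho\in(0,1]$, to be
chosen at the end. The constants $C$ and $C_*$ below do not depend on
$\rho$, $\e$ or $\omega$.

\smallskip\noindent\textbf{Step 1: Choice of the ball.}
Let $(e_j)$ be an orthonormal basis of $H$ made of eigenvectors of $Q$.
The operator valued functions $t\mapsto\theta(t)\,(\cdot,e_j)\,\phi$, with
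$\theta\in C^1[0,T]$ and $\phi\in V$, span a dense subspace of
$L^2(0,T;L_Q)$. By \eqref{sig}, $\s(\cdot,v)\in L^2(0,T;L_Q)$. So there is
a finite sum $S$ of such functions for which
\[
D(t):=\s(t,v(t))-S(t)\quad\text{satisfies}\quad
\int_0^T|D|_{L_Q}^2dt\le\rho^2 .
\]
Since $S\in C^1([0,T];L(H,V))$, integration by parts gives
\begin{align*}
z(t)&:=\sqrt\e\int_0^tS\,dW-\int_0^tSh\,ds\\
&\phantom{:}=S(t)\,(\sqrt\e W-g)(t)-\int_0^tS'(s)\,(\sqrt\e W-g)(s)\,ds .
\end{align*}
Hence there is an open ball $O$ centered at $g$, independent of $\e$, such
that
\begin{equation}\label{z}
\sup_{t\le T}\|z(t)\|\le\rho\quad\text{a.s.\ on }
\Om_\e:=\{\sqrt\e W\in O\}.
\end{equation}

\smallskip\noindent\textbf{Step 2: Pathwise bounds.}
The process $U=u^\e-v-z$ satisfies $U(0)=0$ and
$dU=f\,dt+\sqrt\e\,\Sigma\,dW$, where
\[
f=F(u^\e)-F(v)-Dh,\qquad\Sigma=\s(u^\e)-\s(v)+D .
\]
Set $\psi=1+\|v\|^2+|h|_0^2+\rho^{-2}|D|_{L_Q}^2$. This function is
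deterministic, and
\begin{equation}\label{psi}
\int_0^T\psi\,dt\le T+\|v\|_X^2+2J(g)+1 ,
\end{equation}
whatever the value of $\rho$. On $\Om_\e$ we obtain from \eqref{F2},
\eqref{F1}, \eqref{z} and Young's inequality that
\begin{align*}
2\langle F(u^\e)-F(v+z),U\rangle&\le-\tfrac32\|U\|^2+C(1+\|v\|^2)|U|^2,\\
2\langle F(v+z)-F(v),U\rangle&\le\tfrac12\|U\|^2+C(1+\|v\|^2)\rho^2,\\
-2(Dh,U)&\le|D|_{L_Q}^2+|h|_0^2\,|U|^2 .
\end{align*}
We add these inequalities, and estimate $\Sigma$ by \eqref{sig} and
$u^\e-v=U+z$. This gives on $\Om_\e$
\begin{equation}\label{fS}
2\langle f,U\rangle\le-\|U\|^2+C\psi\,(\rho^2+|U|^2),\qquad
|\Sigma|_{L_Q}^2\le2\kappa\|U\|^2+C\psi\rho^2 .
\end{equation}

\smallskip\noindent\textbf{Step 3: The logarithm of the energy.}
On the whole of $\Om$ define
\[
Y_t=\rho^2+|U(t)|^2+\frac12\int_0^t\|U\|^2ds,\qquad
M_t=2\sqrt\e\int_0^t\frac{(U,\Sigma\,dW)}{Y},
\]
and $N=M-\frac{\e_0}{2\e}\langle M\rangle$. The process
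$\exp(\e_0N/\e)$ is a positive local martingale starting from $1$, so the
maximal inequality for supermartingales gives
\begin{equation}\label{max}
\PP\Big(\sup_{t\le T}N_t\ge a/\e_0\Big)\le e^{-a/\e}.
\end{equation}
Since $|U|^2\le Y$, we have
$d\langle M\rangle\le4\e\,Y^{-1}|\Sigma|_{L_Q}^2dt$. Therefore
\eqref{ito} and It\^o's formula for the logarithm yield
\begin{align*}
\log\frac{Y_t}{\rho^2}
&=\int_0^t\frac{2\langle f,U\rangle+\frac12\|U\|^2+\e|\Sigma|_{L_Q}^2}{Y}\,ds
+M_t-\frac12\langle M\rangle_t\\
&\le\int_0^t\frac{2\langle f,U\rangle+\frac12\|U\|^2
+(\e+2\e_0)|\Sigma|_{L_Q}^2}{Y}\,ds+N_t .
\end{align*}
Now $2\kappa(\e+2\e_0)\le\frac12$, so by \eqref{fS} the last integrand is
at most $C\psi$ on $\Om_\e$. By \eqref{psi}, a.s.\ on $\Om_\e$,
\[
Y_t\le\rho^2\exp(C_*+N_t),\qquad t\le T .
\]
Finally, $\|U\|_X^2\le3\sup_tY_t$. Thus a.s.\ on $\Om_\e$, outside the
event in \eqref{max},
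\[
\|u^\e-v\|_X\le\|U\|_X+\|z\|_X
\le\rho\Big(\sqrt{3\exp(C_*+a/\e_0)}+\sqrt{1+T}\Big).
\]
Choosing $\rho$ so that the right hand side is less than $\de$ proves
\eqref{az}.
\end{proof}

\begin{remark}
The event $\Om_\e$ depends on the whole path of $W$. This causes no
difficulty: It\^o's formula and \eqref{max} are applied on $\Om$, and
$\Om_\e$ serves only to bound a Lebesgue integral path by path.
\end{remark}

From here on the equation plays no further role.

\begin{prop}\label{compact}
For every $m\ge0$ the map $\GG^0:\KK_m\to X$ is continuous for the norm of
$E$. Consequently the level sets of $I_\xi$ are compact.
\end{prop}

\begin{proof}
Let $g\in\KK_m$, $\de>0$ and $a=m+1$, and take any
$g'\in\KK_m\cap O(g,\de,a)$. The open set
$O'=O(g,\de,a)\cap O(g',\de,a)$ contains $g'$, and $J(g')<a$. By
Schilder's lower bound, $\PP(\sqrt\e W\in O')>2e^{-a/\e}$ for small $\e$.
Applying \eqref{az} to $g$ and to $g'$, we see that with positive
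probability $u^\e$ lies within $\de$ of both $\GG^0(g)$ and $\GG^0(g')$.
Hence $\|\GG^0(g)-\GG^0(g')\|_X<2\de$, which proves the continuity.
It follows that $\{I_\xi\le m\}=\bigcap_{m'>m}\GG^0(\KK_{m'})$ is an
intersection of compact sets.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
It remains to check the two bounds.

Let $\Gamma\subset X$ be open, and let $g\in\CC_0$ satisfy
$\GG^0(g)\in\Gamma$. Take $a=J(g)+1$ and $\de>0$ such that the ball of
radius $\de$ around $\GG^0(g)$ lies in $\Gamma$. By \eqref{az},
\[
\PP(u^\e\in\Gamma)\ge\PP\big(\sqrt\e W\in O(g,\de,a)\big)-e^{-a/\e}.
\]
Schilder's lower bound gives
$\liminf_{\e\to0}\e\log\PP(u^\e\in\Gamma)\ge-J(g)$. Optimizing over $g$
proves the lower bound.

Let $\Gamma\subset X$ be closed and nonempty. We may assume that
$I_\xi(\Gamma)>0$; let $0<a<I_\xi(\Gamma)$. For each $g\in\KK_a$ the
distance $\de_g$ from $\GG^0(g)$ to $\Gamma$ is positive. Finitely many of
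the balls $O(g,\de_g,a)$, say $n$, cover $\KK_a$. If $\mathcal O$ is their
union, then \eqref{az} gives
\[
\PP(u^\e\in\Gamma)\le n\,e^{-a/\e}+\PP(\sqrt\e W\notin\mathcal O).
\]
As $J>a$ on the closed set $E\setminus\mathcal O$, Schilder's upper bound
implies $\limsup_{\e\to0}\e\log\PP(u^\e\in\Gamma)\le-a$. Letting
$a\uparrow I_\xi(\Gamma)$ completes the proof. \hfill$\Box$

\section{Appendix: Proof of the well posedness}\label{App}

We prove Theorem~\ref{wp} by Galerkin's method, comparing the
approximations with their own weak limit as H.~Breckner does in \cite{Br}.
Fix $\e\in[0,\e_0]$ and $h$, and set $G(u)=F(u)+\s(u)h$. By \eqref{sig},
\eqref{F2} and Young's inequality, for $u,v\in V$ and
$\varphi(v)=C(1+|h|_0^2+\|v\|^2)$,
\begin{align}
2\langle G(u)-G(v),u-v\rangle+\e|\s(u)-\s(v)|_{L_Q}^2
&\le-\|u-v\|^2+\varphi(v)|u-v|^2,\label{mon}\\
2\langle G(u),u\rangle+3\e|\s(u)|_{L_Q}^2
&\le-\|u\|^2+C(1+|h|_0^2)(1+|u|^2).\label{coer}
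\end{align}
If $u$ and $v$ are two solutions, then by \eqref{ito} and \eqref{mon} the
process $\exp(-\int_0^t\varphi(v)ds)\,|u(t)-v(t)|^2$ is a non-negative
local supermartingale starting from $0$. This proves uniqueness. Existence
takes three steps, all of which are deterministic when $\e=0$.

\smallskip\noindent\textbf{Step 1: Approximation.}
Let $P_n$ be the spectral projection of $A$ on $[0,n]$. These projections
are contractions of $V$, $H$ and $V'$, and converge strongly to the
identity in each of these spaces. On $H_n=P_nH=P_nV'$ the three norms are
equivalent. So the equation
\[
du_n=P_nG(u_n)\,dt+\sqrt\e\,P_n\s(u_n)\,dW,\qquad u_n(0)=P_n\xi,
\]
has coefficients which are Lipschitz on balls of the Hilbert space $H_n$,
with constants square integrable in time. Picard iteration gives a maximal
solution. For $y=1+|u_n|^2$, It\^o's formula and \eqref{coer} bound the
drift of $y^2$ by
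\[
2y\big[2\langle G(u_n),u_n\rangle+3\e|\s(u_n)|_{L_Q}^2\big]
\le-2y\|u_n\|^2+C(1+|h|_0^2)\,y^2 .
\]
We stop $u_n$ on leaving a ball, take expectations, apply Gronwall's lemma
and let the radius tend to infinity. This excludes explosion and gives,
uniformly in $n$,
\begin{equation}\label{apriori}
\sup_{t\le T}\EE|u_n(t)|^4+\EE\int_0^T(1+|u_n|^2)\|u_n\|^2dt\le C .
\end{equation}

\smallskip\noindent\textbf{Step 2: Weak limits.}
Equip $\Om_T=[0,T]\times\Om$ with the predictable $\s$-field and the
product measure. By \eqref{apriori}, \eqref{F0} and \eqref{sig}, along a
subsequence
\[
\big(u_n,F(u_n),\s(u_n)\big)\to(u,\bar F,\bar\s)
\quad\text{weakly in }L^2(\Om_T;V\times V'\times L_Q).
\]
Put $\bar G=\bar F+\bar\s h$. Bounded linear maps are weakly continuous,
so for each $t$ the variables $u_n(t)$ converge weakly in $L^2(\Om;V')$ to
\[
\bar u(t)=\xi+\int_0^t\bar G\,ds+\sqrt\e\int_0^t\bar\s\,dW .
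\]
By \eqref{apriori} the convergence holds weakly in $L^2(\Om;H)$, and
$\sup_t\EE|\bar u(t)|^2<\infty$. Dominated convergence in $t$ shows that
$\bar u=u$ a.e.\ on $\Om_T$. We identify the two processes, so that $u$
has paths in $X$ by the result stated with \eqref{ito}. For $w_n=u_n-u$,
dominated convergence in $t$ also gives
\begin{equation}\label{hw}
|h|_0\,u\in L^2(\Om_T;H),\qquad
|h|_0\,w_n\to0\ \text{ weakly in }L^2(\Om_T;H).
\end{equation}

\smallskip\noindent\textbf{Step 3: Identification.}
Let $\gamma(t)=\exp\big(-\int_0^t\varphi(u)\,ds-\sup_{s\le t}|u(s)|\big)$.
Then $0<\gamma\le1$, $\gamma|u|\le1$ and
$d\gamma\le-\varphi(u)\gamma\,dt$. We have
\begin{align*}
\langle P_nG(u_n),w_n\rangle
&=\langle G(u_n),w_n\rangle+\langle G(u_n),u-P_nu\rangle,\\
|P_n\s(u_n)-\bar\s|_{L_Q}^2
&\le|\s(u_n)-\s(u)|_{L_Q}^2
+2\big(\s(u_n)-\bar\s,\s(u)-\bar\s\big)_{L_Q}
+|\bar\s-P_n\bar\s|_{L_Q}^2 .
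\end{align*}
Hence \eqref{ito} and \eqref{mon} show that, up to the differential of a
local martingale, $d(\gamma|w_n|^2)\le\gamma\,(r_n-\|w_n\|^2)\,dt$, where
\begin{align*}
r_n={}&2\langle G(u)-\bar G,w_n\rangle
+2\e\big(\s(u_n)-\bar\s,\s(u)-\bar\s\big)_{L_Q}\\
&+2\langle G(u_n),u-P_nu\rangle+\e|\bar\s-P_n\bar\s|_{L_Q}^2 .
\end{align*}
We claim that $\gamma r_n$ is integrable and that
$\EE\int_0^T\gamma r_n\,dt\to0$. By \eqref{F0} and \eqref{sig},
$\gamma F(u)\in L^2(\Om_T;V')$ and $\s(u)\in L^2(\Om_T;L_Q)$. So the first
two terms are handled by the weak convergences of Step 2, including
\eqref{hw} for the part containing $h$. For the last two terms, $F(u_n)$
and $\s(u_n)$ are bounded in $L^2$, while $u-P_nu$, $|h|_0(u-P_nu)$ and
$\bar\s-P_n\bar\s$ tend to $0$ strongly in $L^2(\Om_T;V)$, $L^2(\Om_T;H)$
and $L^2(\Om_T;L_Q)$ respectively. This proves the claim. After
localization we obtain
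\[
\EE\int_0^T\gamma\|w_n\|^2dt
\le|\xi-P_n\xi|^2+\EE\int_0^T\gamma r_n\,dt\longrightarrow0 .
\]
Thus, along a further subsequence, $u_n\to u$ in $V$ a.e.\ on $\Om_T$. By
\eqref{F1} and \eqref{sig}, $F(u_n)\to F(u)$ and $\s(u_n)\to\s(u)$ a.e.
Almost everywhere limits and weak limits coincide, so $\bar F=F(u)$ and
$\bar\s=\s(u)$. Therefore $u$ solves \eqref{uh}. \hfill$\Box$

\end{document}
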